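\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\mypar}[1]{{\bf #1.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Sampling Theory on Graphs:\\ A Short Proof of the Random Sampling Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen, Varma, Sandryhaila and Kova\v{c}evi\'c that bandlimited signals on an Erd\H{o}s-R\'enyi graph can be stably recovered from random samples. The deterministic part of their theory is a one-line identity, which we only recall. The difficulty lies in showing that the graph Fourier basis has no large entries, and existing proofs deduce this from a local semicircle law. We instead compare two nodes directly. A $2\times2$ determinant shows that a band-pass graph filter has a nearly constant diagonal once its band holds enough frequencies, so the density of the frequencies is never needed. The argument treats the whole spectrum at once and removes a logarithmic factor from the number of samples.
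\end{abstract}

\section{Introduction}
\label{sec:intro}
Data on a network can often be measured at only a few of its nodes. Sampling theory on graphs asks when those measurements determine the rest. For signals spanned by $K$ eigenvectors of the adjacency matrix, Chen, Varma, Sandryhaila and Kova\v{c}evi\'c~\cite{CVSK} gave an answer in two parts.

The first part is deterministic: recovery is perfect when the sampled rows of the $K$ eigenvectors have rank $K$~\cite[Theorem~1]{CVSK}. Its standard proof is a single line. We cannot shorten it, and we claim nothing new about it. The second part says that, on an Erd\H{o}s-R\'enyi graph, $M$ random samples meet the rank condition stably: for $M$ large enough, the sampled rows form a frame with bounds $M/2$ and $3M/2$~\cite[Lemma~1 and Theorem~4]{CVSK}. We call this the \emph{random sampling theorem}. It is the one theorem of~\cite{CVSK} whose complete proof is long, and it is the one that we simplify.

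The original proof joins two external results. One is a bound on eigenvector entries by Tran, Vu and Wang~\cite{TVW}. The other is a sampling inequality by Cand\`es and Romberg~\cite{CR}, which has since received a short proof by the matrix Chernoff method~\cite{AW,Tropp,PTGV}. The eigenvector bound has been improved several times~\cite{EKYY,DZ,HKM,HK}. Every proof of it that we know, however, first establishes a local semicircle law, that is, determines the density of eigenvalues on short intervals.

In this paper, we bypass that law. We show that any two nodes carry nearly the same energy in any frequency band that holds enough frequencies. Each of the $N$ nodes then carries about a fraction $1/N$ of the total. To bound one eigenvector, we widen a band around its frequency until the band first holds enough frequencies. How wide it has become does not matter.

\mypar{Contributions} The paper provides:
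\begin{itemize}
\item a bound on the entries of all eigenvectors of an Erd\H{o}s-R\'enyi graph, proved from Hoeffding's inequality and linear algebra;
\item a complete proof of the random sampling theorem, with explicit constants, for every choice of $K$ frequencies.
\end{itemize}

\mypar{Outline of the paper} Section~\ref{sec:dsp} fixes notation and lists the textbook facts that we use; Section~\ref{sec:sampling} recalls the deterministic theory; Section~\ref{sec:random} proves the random sampling theorem; Section~\ref{sec:relations} compares the statement and the proof with earlier work; Section~\ref{sec:conclusions} concludes.

\section{Discrete Signal Processing on Graphs}
\label{sec:dsp}
This section collects the background. Table~\ref{tab:notation} lists the main symbols. Logarithms are natural, and $X\preceq Y$ means that $Y-X$ is positive semidefinite.

\subsection{Graph Shift \& Graph Fourier Transform}
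A graph on $N\ge2$ nodes is described by its adjacency matrix $A$, the \emph{graph shift}. As in~\cite{CVSK}, we assume that $A=V\Lambda V^{-1}$ with $\Lambda$ diagonal. The eigenvalues, taken in any order, are the \emph{graph frequencies}. The \emph{graph Fourier transform} of a signal $x\in\C^N$ is $\widehat x=V^{-1}x$.

In the \emph{Erd\H{o}s-R\'enyi graph} $G(N,p)$, the shift is symmetric with zero diagonal, and its entries above the diagonal are independent Bernoulli variables with mean $p\in(0,1)$. We write
\[
q=p(1-p),
\]
and take $V$ real with $V^TV=NI$. We leave $A$ unnormalized, which does not affect its eigenvectors.

\subsection{Band-Pass Graph Filter}
For $z=E+\ii\eta$ with $E\in\R$ and $\eta>0$, the filter with center $E$ and width $\eta$ has frequency response
\[
h_z(\lambda)=\frac{\eta^2}{(\lambda-E)^2+\eta^2}\in(0,1].
\]
If $D$ is a real symmetric matrix and $R=(D-zI)^{-1}$, the spectral theorem gives $R^T=R$ and
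\begin{equation}
\label{eq:filter}
h_z(D)=\eta\im R=\eta^2R^*R,\qquad 0\preceq h_z(D)\preceq I.
\end{equation}
The trace of $h_z(D)$ is a smoothed count of the frequencies in the band.

\subsection{Standard Inequalities}
We use three textbook facts.
\begin{itemize}
\item \emph{Hoeffding's inequality}~\cite{Hoeffding}. For independent uniform signs $\sigma_k$, a real vector $w$ and $L>0$, we have $\Prob\big((\sum_k\sigma_kw_k)^2>2L\|w\|_2^2\big)\le2e^{-L}$.
\item \emph{Cauchy interlacing}~\cite{Bhatia}. Deleting a row and the corresponding column of a real symmetric matrix lowers the number of eigenvalues in any interval by at most one.
\item \emph{The Golden-Thompson inequality}~\cite{Bhatia}. For real symmetric $X$ and $Y$, we have $\tr e^{X+Y}\le\tr(e^Xe^Y)$. By Cauchy-Schwarz, this also shows that $X\mapsto\tr e^X$ is convex.
\end{itemize}

\begin{table}[h]
\centering
\begin{tabular}{@{}lll@{}}
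\toprule
{\bf Symbol} & {\bf Description} & {\bf Dimension}\\
\midrule
$A$ & graph shift & $N\times N$\\
$V_{(K)}$ & leading $K$ columns of $V$ & $N\times K$\\
$\Psi$, $\Phi$ & sampling and interpolation operators & $M\times N$, $N\times M$\\
$H=h_z(A)$ & band-pass graph filter & $N\times N$\\
$D$ & shift with two nodes removed & $(N-2)\times(N-2)$\\
$Q=h_z(D)$ & band-pass filter of the smaller graph & $(N-2)\times(N-2)$\\
$s$, $d$ & sum and difference of the two removed columns & $N-2$\\
\bottomrule
\end{tabular}
\caption{Main symbols.}
\label{tab:notation}
\end{table}

\section{Sampling on Graphs}
\label{sec:sampling}
We recall Theorems 1--3 of~\cite{CVSK}, with proofs. They hold for directed and undirected graphs.

\subsection{Sampling \& Interpolation}
A \emph{sampling operator} $\Psi$ is an $M\times N$ matrix whose rows are the rows of the identity indexed by the $M$ sampled nodes.

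\begin{defn}
A signal has \emph{bandwidth at most $K$} if $x=V_{(K)}\widehat x_{(K)}$, where $\widehat x_{(K)}$ holds the leading $K$ entries of $\widehat x$. A sampling operator is \emph{qualified} if $\Psi V_{(K)}$ has rank $K$.
\end{defn}

\begin{thm}[{\cite[Theorem~1]{CVSK}}]
\label{thm:recovery}
Let $\Psi$ be qualified, let $U$ be any left inverse of $\Psi V_{(K)}$, and put $\Phi=V_{(K)}U$. Then $\Phi\Psi x=x$ for every $x$ of bandwidth at most $K$.
\end{thm}
\begin{proof}
$\Phi\Psi x=V_{(K)}(U\Psi V_{(K)})\widehat x_{(K)}=V_{(K)}\widehat x_{(K)}=x$.
\end{proof}

\subsection{Sampled Graph Signal}
Suppose also that $M=K$, and let $\Lambda_{(K)}$ be the leading $K\times K$ block of $\Lambda$. Since $AV_{(K)}=V_{(K)}\Lambda_{(K)}$, the sampled shift $A_{\mathcal M}=U^{-1}\Lambda_{(K)}U$ equals $\Psi A\Phi$. For $x$ of bandwidth at most $K$, we therefore have
\[
U\Psi x=\widehat x_{(K)},\qquad (I-A_{\mathcal M})\Psi x=\Psi(I-A)x.
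\]
The samples thus keep both the frequency content and the first-order difference of $x$, which is the content of~\cite[Theorems~2 and~3]{CVSK}.

\section{Random Sampling on Erd\H{o}s-R\'enyi Graphs}
\label{sec:random}
It remains to show that a random sampling operator is qualified and well conditioned. We first compare two nodes, then bound the entries of $V$, and finally sample its rows.

\subsection{Comparing Two Nodes}
Fix $z=E+\ii\eta$ and two distinct nodes $m,n$. List these nodes first, and write
\[
A=\begin{bmatrix}A_0&B^T\\ B&D\end{bmatrix},\qquad B=\begin{bmatrix}a&b\end{bmatrix},
\]
where $A_0$ is $2\times2$ with zero diagonal. Put
\[
s=a+b,\qquad d=a-b,\qquad R=(D-zI)^{-1},\qquad Q=h_z(D),
\]
and let $\|y\|_Q^2=y^TQy$ for real $y$. Because $R$ is symmetric, the following difference of quadratic forms factors:
\begin{equation}
\label{eq:gamma}
\gamma:=\eta\,(a^TRa-b^TRb)=\eta\,d^TRs.
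\end{equation}
By~\eqref{eq:filter}, $\im\gamma=d^TQs$. The proof rests on this factorization: once $s$ is known, $\gamma$ is \emph{linear} in independent random signs.

\begin{defn}
The pair $\{m,n\}$ is \emph{balanced at $z$} if
\[
\|d\|_Q\ge3\qquad\text{and}\qquad|\gamma|\le\tfrac13\|s\|_Q\|d\|_Q.
\]
\end{defn}

The first lemma is deterministic.

\begin{lem}
\label{lem:compare}
Let $\{m,n\}$ be balanced at $z$, and let $H=h_z(A)$. Then:
\begin{itemize}
\item[(a)] $H_{mm}\le2H_{nn}$;
\item[(b)] $|u_m-u_n|\le\eta$ for every real unit eigenvector $u$ of $A$ whose eigenvalue $\lambda$ satisfies $|\lambda-E|\le\eta$.
\end{itemize}
\end{lem}
\begin{proof}
(a) By the Schur complement formula, the leading $2\times2$ block of $(A-zI)^{-1}$ is
\[
\Gamma=-W^{-1},\qquad W=zI-A_0+B^TRB.
\]
Inverting the $2\times2$ matrix gives
\[
\Gamma_{11}-\Gamma_{22}=\frac{W_{11}-W_{22}}{\det W}=\frac{\gamma}{\eta\det W}.
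\]
Since $W$ is symmetric, $\im\Gamma=W^{-1}(\im W)(W^{-1})^*$. Moreover, $\im W\succeq\eta^{-1}B^TQB$, and balance gives
\[
4\det(B^TQB)=\|s\|_Q^2\|d\|_Q^2-(d^TQs)^2\ge9|\gamma|^2-|\gamma|^2=8|\gamma|^2.
\]
Hence
\[
\im\Gamma_{11}\,\im\Gamma_{22}\ \ge\ \det(\im\Gamma)\ =\ \frac{\det(\im W)}{|\det W|^2}\ \ge\ \frac{2|\gamma|^2}{\eta^2|\det W|^2}\ =\ 2|\Gamma_{11}-\Gamma_{22}|^2.
\]
As $H_{mm}=\eta\im\Gamma_{11}$ and $H_{nn}=\eta\im\Gamma_{22}$, we get $H_{mm}H_{nn}\ge2(H_{mm}-H_{nn})^2$. Equivalently, $(2H_{mm}-H_{nn})(H_{mm}-2H_{nn})\le0$. Both entries are positive, so (a) follows.

(b) Let $y$ be $u$ without its entries $m,n$. The last $N-2$ rows of $Au=\lambda u$ read
\[
(u_m+u_n)s+(u_m-u_n)d=2(\lambda I-D)y.
\]
Take $\|\cdot\|_Q^2$ of both sides. Since $|d^TQs|\le\frac13\|s\|_Q\|d\|_Q$, completing the square shows that the left side is at least
\[
\tfrac89(u_m-u_n)^2\|d\|_Q^2\ge8(u_m-u_n)^2.
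\]
For real $t$, we have $(\lambda-t)^2\le2((t-E)^2+\eta^2)$, so $(\lambda-t)^2h_z(t)\le2\eta^2$. The right side is therefore at most $8\eta^2\|y\|_2^2\le8\eta^2$.
\end{proof}

The second lemma says that a pair is very likely to be balanced when the band holds enough frequencies.

\begin{lem}
\label{lem:balanced}
Let $A$ be the shift of $G(N,p)$, and let $L\ge1$. Conditionally on any $D$ with $q\tr Q\ge36L$, the pair $\{m,n\}$ is balanced at $z$ with probability at least $1-5e^{-L}$.
\end{lem}
\begin{proof}
The vectors $a,b$ are independent of $D$, so we treat $R$ and $Q$ as fixed. It suffices to show that
\begin{equation}
\label{eq:tails}
\Prob\big(|\gamma|^2>2L\|s\|_Q^2\big)\le4e^{-L},\qquad\Prob\big(\|d\|_Q^2<18L\big)\le e^{-L}.
\end{equation}

Given $s$, the entries $d_k$ with $s_k=1$ are independent uniform signs, and the other entries vanish. Also, $\gamma=d^Tw$ for $w=\eta Rs$, and $\|w\|_2=\|s\|_Q$ by~\eqref{eq:filter}. Hoeffding's inequality for the real and imaginary parts of $w$ gives the first bound.

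For the second bound we no longer condition on $s$. The $d_k$ are independent, and equal $1,-1,0$ with probabilities $q,q,1-2q$. Write
\[
X:=\|d\|_Q^2=Y+\sum_kd_kc_k,\qquad Y=\sum_kQ_{kk}d_k^2,\qquad c_k=(Qd)_k-Q_{kk}d_k.
\]
Note that $c_k$ does not depend on $d_k$, and that $0\preceq Q\preceq I$ gives $\sum_kc_k^2\le2X+2Y$.

For $0\le\theta\le1/18$, let $\Ex_\theta$ denote expectation under the law of $d$ reweighted by $e^{-\theta X}/\Ex e^{-\theta X}$. Under this law, given the other entries, $d_k$ equals $0$ and $\pm1$ with probabilities proportional to $1-2q$ and $qe^{-\theta Q_{kk}\mp2\theta c_k}$. The last two weights add up to at least $2qe^{-\theta}$. So the conditional probability $\pi_k$ that $d_k\ne0$ satisfies
\[
\pi_k\ge\frac{2qe^{-\theta}}{1-2q+2qe^{-\theta}}\ge2qe^{-\theta}.
\]
The conditional mean of $d_kc_k$ is $-\pi_kc_k\tanh(2\theta c_k)\ge-2\theta c_k^2$. Summing over $k$, we obtain
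\[
\Ex_\theta Y\ge2qe^{-\theta}\tr Q,\qquad\Ex_\theta X\ge\Ex_\theta Y-4\theta\,(\Ex_\theta X+\Ex_\theta Y).
\]
Consequently,
\[
-\frac{\partial}{\partial\theta}\log\Ex e^{-\theta X}=\Ex_\theta X\ \ge\ \frac{1-4\theta}{1+4\theta}\,2e^{-\theta}q\tr Q\ \ge\ \frac{14}{11}\cdot\frac{17}{18}\,q\tr Q\ \ge\ 36L.
\]
Integrating over $[0,1/18]$ gives $\Ex e^{-X/18}\le e^{-2L}$. By Markov's inequality, $\Prob(X<18L)\le e^Le^{-2L}=e^{-L}$.
\end{proof}

\subsection{Entries of the Graph Fourier Basis}
We now choose the band by the number of frequencies that it holds.

\begin{thm}
\label{thm:flat}
Let $A$ be the shift of $G(N,p)$, and let $0<\epsilon<1$. With probability at least $1-\epsilon$, every real unit eigenvector $u$ of $A$ satisfies
\[
N\|u\|_\infty^2\le\frac{6000\log(N/\epsilon)}{q}.
\]
\end{thm}
\begin{proof}
Put $L=10\log(N/\epsilon)$ and $\ell=37L/q$. We show that $N\|u\|_\infty^2\le16\ell$, which suffices. This is trivial if $N\le2\ell$, so assume that $N>2\ell$.

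Consider the grid of $4N^4$ points $z=E+\ii\eta$ in which $E\in[-N,N)$ and $\eta\in(0,2N]$ are multiples of $1/N$. Apply Lemma~\ref{lem:balanced} to every grid point and every pair of nodes. Outside an event of probability $4N^4\cdot\frac{N^2}{2}\cdot5e^{-L}\le\epsilon$, each pair is balanced at each grid point where its matrix $Q$ has $q\tr Q\ge36L$.

The set $\{\lambda:h_z(\lambda)>t\}$ is an interval for each $t\in(0,1)$. Applying Cauchy interlacing twice to it and integrating over $t$ gives $\tr Q\ge\tr h_z(A)-2$. Since $q(\ell-2)\ge36L$, we conclude that, outside the exceptional event,
\begin{equation}
\label{eq:good}
\text{all pairs are balanced at every grid point $z$ with }\tr h_z(A)\ge\ell.
\end{equation}

Assume~\eqref{eq:good}, and let $Au=\lambda u$. Since $|\lambda|\le N-1$, there is a grid value $E$ with $|\lambda-E|\le1/N$. Let $\eta$ be the smallest grid width for which $H=h_{E+\ii\eta}(A)$ has trace at least $\ell$. It exists, because the width $2N$ gives trace at least $N/2$. By~\eqref{eq:good}, Lemma~\ref{lem:compare} applies to all pairs at $z=E+\ii\eta$.

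If $\eta=1/N$, choose $n$ with $|u_n|\le N^{-1/2}$. Lemma~\ref{lem:compare}(b) gives $|u_m|\le N^{-1/2}+1/N$ for all $m$, so $N\|u\|_\infty^2\le4$.

Otherwise, the preceding grid width $\eta'$ is at least $\eta/2$. Then $h_{E+\ii\eta}\le4h_{E+\ii\eta'}$, and $\tr H\le4\ell$ by minimality. Also, $h_z(\lambda)\ge1/2$, so $H\succeq\frac12uu^T$. Averaging Lemma~\ref{lem:compare}(a) over $n$ (the case $n=m$ is trivial), we get, for every $m$,
\[
u_m^2\le2H_{mm}\le\frac{4\tr H}{N}\le\frac{16\ell}{N}.\qedhere
\]
\end{proof}

\subsection{Frame Bounds}
A \emph{random sampling operator} selects $M$ nodes uniformly at random, independently of the graph. Our results hold both with replacement and, for $M\le N$, without replacement. The next lemma is known~\cite{CR,PTGV}. We include its proof by the method of Ahlswede and Winter~\cite{AW}, with Hoeffding's reduction for sampling without replacement~\cite{Hoeffding,GN}.

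\begin{lem}
\label{lem:rows}
Fix a real $V$ with $V^TV=NI$ and $\max_{n,k}V_{nk}^2\le\mu$, and let $\Psi$ be a random sampling operator. With probability at least $1-2Ke^{-M/(10K\mu)}$, all eigenvalues of $(\Psi V_{(K)})^T\Psi V_{(K)}$ lie in $[M/2,3M/2]$.
\end{lem}
\begin{proof}
Put $\beta=K\mu$. Let $r_j^T$ be the $j$th sampled row of $V_{(K)}$, and set $X_j=r_jr_j^T/\beta$ and $S=\sum_jX_j$. The matrix in the statement is $\beta S$. We have $0\preceq X_j\preceq I$ and $\Ex X_j=I/\beta$. For real $\theta$, the inequality $e^{\theta t}\le1+(e^\theta-1)t$ on $[0,1]$ gives
\[
\Ex e^{\theta X_j}\preceq\exp\big((e^\theta-1)/\beta\big)I.
\]
For sampling with replacement, we use the Golden-Thompson inequality and independence to remove one summand at a time:
\begin{equation}
\label{eq:mgf}
\Ex\tr e^{\theta S}\le K\exp\big(M(e^\theta-1)/\beta\big).
\end{equation}

To pass to sampling without replacement, complete the set of drawn nodes to a set $T$ of size $M$ by adding uniformly random unused nodes. By symmetry, $T$ is uniform, and given $T$, each of its nodes was drawn once on average. Thus $\Ex[S\mid T]$ is the corresponding sum over $T$. By Jensen's inequality, this sum also satisfies~\eqref{eq:mgf}.

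Finally, take $\theta=\log\kappa$ with $\kappa=3/2$ or $\kappa=1/2$. If $\beta S$ has an eigenvalue above $3M/2$ or below $M/2$, respectively, then $\tr e^{\theta S}\ge e^{\theta\kappa M/\beta}$. By Markov's inequality, this has probability at most
\[
K\exp\big(-(\kappa\log\kappa-\kappa+1)M/\beta\big).
\]
For both values of $\kappa$, we have $\kappa\log\kappa-\kappa+1>1/10$.
\end{proof}

This gives the random sampling theorem.

\begin{thm}
\label{thm:main}
Let $A$ be the shift of $G(N,p)$, and let $0<\epsilon<1$. Outside a set of graphs of probability at most $\epsilon$, the following holds for every real eigenvector matrix $V$ with $V^TV=NI$, every $1\le K\le N$ and every $0<\delta<1$. If
\begin{equation}
\label{eq:samples}
M\ge6\cdot10^4\,K\,\frac{\log(N/\epsilon)}{p(1-p)}\,\log\frac{2K}{\delta},
\end{equation}
then, with probability at least $1-\delta$, a random sampling operator satisfies
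\begin{equation}
\label{eq:frame}
\frac M2\|y\|_2^2\le\|\Psi V_{(K)}y\|_2^2\le\frac{3M}{2}\|y\|_2^2\qquad\text{for all }y\in\C^K.
\end{equation}
In that case $\Psi$ is qualified, and every signal of bandwidth at most $K$ is recovered perfectly.
\end{thm}
\begin{proof}
The columns of $V/\sqrt N$ are unit eigenvectors. By Theorem~\ref{thm:flat}, Lemma~\ref{lem:rows} applies with $\mu=6000\log(N/\epsilon)/q$. Its failure probability is at most $\delta$ under~\eqref{eq:samples}, and its conclusion is~\eqref{eq:frame}. The lower bound in~\eqref{eq:frame} gives rank $K$, so Theorem~\ref{thm:recovery} applies.
\end{proof}

In the parameters of~\cite{CVSK}, this reads as follows.

\begin{cor}[{\cite[Lemma~1 and Theorem~4]{CVSK}}]
\label{cor:original}
Fix $p_0<1$, and let $p=g\log(N)/N\le p_0$ with $g=g(N)\ge e$. Put $C_1=C_2=2.4\cdot10^5/(1-p_0)$. Outside a set of graphs of probability at most $N^{-\log^{2.2}g}$, the frame bounds~\eqref{eq:frame} hold with probability at least $1-\delta$ whenever
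\begin{equation}
\label{eq:original}
M\ge K\,\frac{\log^{2.2}g\,\log N}{p}\,\max\Big(C_1\log K,\ C_2\log\frac3\delta\Big).
\end{equation}
\end{cor}
\begin{proof}
Take $\epsilon=N^{-\log^{2.2}g}$, so that $\log(N/\epsilon)\le2\log^{2.2}g\,\log N$. Since $\log(2K/\delta)\le2\max(\log K,\log(3/\delta))$ and $1-p\ge1-p_0$, condition~\eqref{eq:original} implies~\eqref{eq:samples}.
\end{proof}

Taking $\epsilon$ to be a fixed negative power of $N$ instead removes the factor $\log^{2.2}g$ from the number of samples.

\section{Relations to Previous Work}
\label{sec:relations}
We compare the result with its original statement, and the proof with earlier work on eigenvectors and on compressed sensing.

\subsection{Relation to the Original Statement}
Corollary~\ref{cor:original} makes explicit two points that are left implicit in~\cite{CVSK}.

The first is the range of $p$, which needs some restriction at each end. For $g=1$, condition~\eqref{eq:original} would allow $M=0$; the bound quoted from~\cite{TVW} assumes $g\to\infty$. For $p=1$, the graph is complete and has an eigenvector supported on two nodes, which polylogarithmically many samples almost always miss. Theorem~\ref{thm:main} covers all $p\in(0,1)$ through the factor $p(1-p)$.

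The second is the meaning of $\delta$. The original proof applies~\cite[Theorem~1.2]{CR} to a fixed $V$, so $\delta$ is the probability of a bad sample. The eigenvector bound has its own exceptional set of graphs, of probability $N^{-\omega(1)}$ in~\cite{TVW}. Our bound $N^{-\log^{2.2}g}$ has that form when $g\to\infty$. Over the graph and the samples together, the failure probability is at most $\epsilon+\delta$. After doubling $C_1$ and $C_2$, it is thus at most $\delta$ whenever $\delta\ge2N^{-\log^{2.2}g}$.

\subsection{Relation to Eigenvector Delocalization}
The closest results to Theorem~\ref{thm:flat} are the bound $N\|u\|_\infty^2=O(\log^{2.2}g\,\log N/p)$ of Tran, Vu and Wang~\cite{TVW} and its improvement to $O(\log N/p)$ by Dumitriu and Zhu~\cite{DZ}. Both concern eigenvalues in the bulk of the spectrum. They do not cover the largest eigenvalues, which correspond to smooth signals, although~\cite{CVSK} applies the first bound to all of $V$. Theorem~\ref{thm:flat} has no such restriction.

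The whole spectrum is covered by Erd\H{o}s, Knowles, Yau and Yin~\cite{EKYY} and, down to $Np\ge C\log N$, by He, Knowles and Marcozzi~\cite{HKM}. Henheik and Knowles~\cite{HK} recently obtained the optimal bound $O(\log N)$ in the bulk for sparse graphs with $Np\ge C\log^2N$. For small $p$, these bounds are much stronger than ours, and stronger than~\eqref{eq:original} requires.

All of these works prove a local law. The usual route, followed for example in~\cite{DZ,HKM}, has four steps:
\begin{enumerate}
\item show that each complex quadratic form $a^TRa$ concentrates;
\item derive an approximate self-consistent equation for the resolvent;
\item prove that this equation is stable;
\item carry the estimate from large to small $\eta$.
\end{enumerate}
Our proof has no counterpart of the last three steps. The first is reduced, by~\eqref{eq:gamma}, to a bound on a linear form and a crude lower bound on a positive quadratic form. The mean of $A$ cancels in $d$. Neither it, nor the spectral edges, nor repeated eigenvalues need a separate argument.

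Several ingredients are borrowed. Schur complements, interlacing and the inequality $u_m^2\le2H_{mm}$ are standard in this subject~\cite{ESY,EKYY}. Rudelson and Vershynin~\cite{RV} proved delocalization without a local law, by comparing coordinates, for nonsymmetric matrices with independent entries. Conditioning on the sum of two rows to expose random signs is a form of symmetrization, close to Cook's shuffling of regular digraphs~\cite{Cook}. Bounds like the second one in~\eqref{eq:tails} are known consequences of Talagrand's inequality~\cite{TVW,VW}; our direct proof integrates the derivative of a log-Laplace transform, as in Herbst's argument~\cite{BLM}. What we have not seen elsewhere is the determinant comparison in Lemma~\ref{lem:compare}, together with its use at a width chosen by counting eigenvalues.

\subsection{Relation to Compressed Sensing}
Up to constants, Lemma~\ref{lem:rows} is~\cite[Theorem~1.2]{CR}, proved there from inequalities of Rudelson and Talagrand. Puy, Tremblay, Gribonval and Vandergheynst~\cite{PTGV} give a sharper version for arbitrary undirected graphs, in terms of a coherence parameter. On a given graph that parameter must still be bounded, and Theorem~\ref{thm:flat} does this for $G(N,p)$.

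\section{Conclusions}
\label{sec:conclusions}
We proved the random sampling theorem for Erd\H{o}s-R\'enyi graphs without determining the density of the graph frequencies. It was enough to compare two nodes within a band that holds on the order of $\log(N)/q$ frequencies. Like the original theorem, our bound on the number of samples contains a factor $1/p$, which local laws can greatly reduce on sparse graphs. We leave open whether a comparison of nodes can do the same.

\end{document}
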